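# Fair testing in CCS: a complete axiomatisation and exact complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a finitary, sound and complete axiomatisation of fair testing for regular CCS terms, including open terms and unguarded recursion. We prove that fair testing is EXPTIME-complete on finite transition systems and Π¹₁-complete once a single counter is allowed. We answer a question of Hirschowitz negatively: there are inequivalent recursive CCS processes that no recursive test, and indeed no hyperarithmetical test, distinguishes. Finally, we show that fair testing on infinite CCS terms has no Borel fully abstract interpretation in a countably based domain, or in countable structures up to isomorphism or bisimilarity.

## 1. Introduction

Fair testing, or should testing, was introduced in 1995 by Brinksma, Rensink and Vogler [BRV] and by Natarajan and Cleaveland [NC]. A process passes a test if success remains reachable throughout their interaction. We write Q ⊑ P if Q passes every test that P passes, ≈ for the induced equivalence, and ⊑ᶜ for the associated precongruence (Section 3).

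### Previous results

Rensink and Vogler [RV] characterised ⊑ by tree failures and gave an exponential-time decision procedure for finite transition systems. The best earlier lower bound I know is the PSPACE-hardness inherited from trace inclusion.

To my knowledge, no complete axiomatisation of fair testing with recursion was known. The standard method, due to Milner [M84, M89], uses uniqueness of solutions of guarded equations, and this principle is unsound for fair testing [RV]. Van Glabbeek and Voorhoeve [GV] showed that imposing it leads to the finer impossible futures semantics. Complete axiomatisations exist for two neighbouring relations:

- impossible futures on recursion-free terms [VM, CFG];
- fair subtyping, a polynomial-time relation on session types [P].

Hirschowitz [H13, H14] proved that his presheaf model with Pous is fully abstract for fair testing on infinite CCS terms, when denotations are compared by a semantic testing equivalence. This was extended to the π-calculus in [EHS]. Both [H13] and [H14] ask whether two recursive processes that some test distinguishes are always distinguished by a recursive test.

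### New results

**Theorem A (main theorem).** Let ⊢ be derivability in the system of Section 3. For all regular terms E, F,

> E ⊑ᶜ F if and only if ⊢ E ≤ F.

For closed regular terms, Q ⊑ P iff ⊢ τ.Q + τ.P = τ.P, and P ≈ Q iff ⊢ τ.P = τ.Q.

The system has finitely many schemes, and its only side condition is syntactic guardedness. Park induction replaces uniqueness of solutions. The key axiom says that every context, including a recursive one, distributes over internal choice.

**Theorem B.** On finite transition systems, ⊑ and ≈ are EXPTIME-complete.

**Theorem C.** From a decidable tree 𝒯 ⊆ ℕ\* one can compute recursive CCS processes P and P′, each weakly bisimilar to a one-counter process, with the following property. An oracle computes a test distinguishing P from P′ if and only if it computes an infinite branch of 𝒯. Consequently:

1. ≈ is Π¹₁-complete on recursive CCS processes, and already on one-counter processes.
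2. Some inequivalent recursive processes pass exactly the same hyperarithmetical tests.

Thus no effective proof system extends Theorem A to one-counter processes.

**Theorem D.** On infinite CCS terms, ≈ is not analytic. Hence there is no Borel map ⟦·⟧ into a standard Borel space, with an analytic relation ∼ on that space, such that P ≈ Q iff ⟦P⟧ ∼ ⟦Q⟧. Nor does any countable family of tests determine ≈.

In particular, the semantic testing equivalence of [H13] cannot be replaced by isomorphism or bisimilarity of countable structures obtained from strategies in a Borel way.

## 2. Fair testing as Horn entailment

Fix a countably infinite set A of visible actions, with complementation a ↦ ā. The letter α ranges over A ∪ {τ}. A *process* is a state of a countable transition system with these labels. A *test* may also use the success label ♥.

The silent steps of P | T are the τ-steps of either side and synchronisations on complementary actions. P *passes* T if every state silently reachable from P | T can silently reach a state that enables ♥. Note that τ.P passes T iff P does, and τ.P + τ.Q passes T iff both P and Q do.

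Write p =u⇒ p′ if some path from p to p′ has visible labels u ∈ A\*. Let L(p) be the set of traces of p. It is prefix-closed and contains ε. A process is *stable* if it has no τ-transition. Put u⁻¹C = {w : uw ∈ C}.

A *clause* is a pair (u, K) with u ∈ A\* and K ⊆ A\*. A set C ⊆ A\* *satisfies* it if

> uK ⊆ C implies uA\* ⊆ C.

The clauses of a process P are the pairs (u, L(p)) with P =u⇒ p. Let Mod(P) be the family of sets satisfying all of them. The following is a reformulation of the tree-failure characterisation of [RV].

**Proposition 1.** Q ⊑ P iff L(Q) ⊆ L(P) and Mod(P) ⊆ Mod(Q).

*Proof.* (⇒) Suppose v ∈ L(Q) ∖ L(P). Take the test that follows v̄ and offers ♥ in every state before the end of v̄. Then P passes and Q fails.

Next suppose C ∈ Mod(P) violates a clause (v, L(q)) of Q. Take the test whose states are the words u with uA\* ⊄ C. It starts at ε, has an ā-transition from u to ua whenever both are states, and offers ♥ at the words outside C. If P =u⇒ p and u is a state, then uL(p) ⊄ C, so p | u can succeed. Thus P passes. But q | v is reachable and cannot succeed, so Q fails.

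(⇐) Suppose P passes T and Q fails. Then Q =v⇒ q and T =v̄⇒ t, where L(q) is disjoint from

V = {w : t =w̄⇒ t′ for some t′ enabling ♥}.

Since v ∈ L(P) and P passes, V is nonempty. Hence C = v(A\* ∖ V) violates (v, L(q)).

It remains to show C ∈ Mod(P). A clause of P whose premise holds has the form (vu, L(p)), with P =vu⇒ p and uL(p) ∩ V = ∅. If u were a prefix of a word of V, then t =ū⇒ t′ for some t′. The state p | t′ would be reachable from P | T and unable to succeed. So vuA\* ⊆ C, as required. ∎

For processes with finitely many channels, the tests above can be restricted to those channels, and they are then infinite CCS terms. So our definition agrees with that of [H13] on ♥-free processes.

## 3. The proof system

*Regular terms* are given, up to renaming of bound variables, by

E ::= 0 | X | α.E | E + E | μX.E,

with the usual transitions. Substitution avoids capture. Write E ▷ X if X has a free occurrence in E under no prefix. We use the following standard facts [M84, M89]. The set Der(E) of terms reachable from E is finite, and:

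- **(O1)** E[P/X] –α→ t iff either t is E′[P/X] for some E –α→ E′, or E ▷ X and P –α→ t.
- **(O2)** μX.E –α→ t iff t is E′[μX.E/X] for some E –α→ E′.

X is *guarded in* E if each of its free occurrences lies under a visible prefix. A term is *guarded* if X is guarded in F for each of its subterms μX.F.

Following [RV], for closed terms we put Q ⊑ᶜ P if Q ⊑ P, L(Q) = L(P), and stability of P implies stability of Q. Open terms are related if all their closed instances are.

The system derives inequations, and E = F abbreviates E ≤ F and F ≤ E. It has reflexivity, transitivity, monotonicity of prefixing, + and μX, and the following schemes. The letters x, y, z, E, F stand for arbitrary terms.

| Name | Scheme |
|---|---|
| S | x+y = y+x, (x+y)+z = x+(y+z), x+x = x, x+0 = x |
| T1 | α.(τ.x + τ.y) = α.x + α.y |
| T2 | τ.(τ.x + y) = τ.x + y |
| T3 | x ≤ τ.x |
| Abs | from x ≤ y infer x + y = y |
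| Fix | μX.E = E[μX.E/X] |
| Ind | from E[F/X] ≤ F infer μX.E ≤ F, if X is guarded in E |
| U1 | μX.(X + E) = μX.E |
| U2 | μX.(τ.(X + E) + F) = μX.τ.(E + F) |
| Lin | τ.E[(τ.x + τ.y)/X] = τ.E[τ.x/X] + τ.E[τ.y/X] |

T1–T3 are laws of impossible futures [VM, CFG], and U1–U2 come from [M89]. By induction on derivations, derivability is closed under substitution.

## 4. Soundness

Call a clause of P *proper* if it arises from a path with at least one transition. Let Mod⁺(P) be the family of sets satisfying all proper clauses of P.

**Lemma 2.** For closed regular terms, Q ⊑ᶜ P iff L(Q) = L(P) and Mod⁺(P) ⊆ Mod⁺(Q).

*Proof.* (⇒) If P –τ→ p, the clause (ε, L(P)) follows from (ε, L(p)). So Mod⁺(P) = Mod(P) ⊆ Mod(Q) ⊆ Mod⁺(Q). Otherwise both terms are stable, and for stable R we have C ∈ Mod⁺(R) iff C ∖ {ε} ∈ Mod(R).

(⇐) The empty paths give P and Q the same clause, so Q ⊑ P by Proposition 1. Let c be an action occurring in neither term. If P is stable, then A\* ∖ {c} lies in Mod⁺(P). This set violates (ε, L(q)) whenever Q –τ→ q, so Q is stable. ∎

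Let E have at most X free, and put W(E) = {u : E =u⇒ E′ ▷ X for some E′}. For closed P, (O1) gives

L(E[P/X]) = L(E) ∪ W(E)L(P).  (1)

It also shows that C ∈ Mod⁺(E[P/X]) iff both of the following hold:

- (i) C satisfies (u, L(E′[P/X])) for every nonempty path E =u⇒ E′.
- (ii) u⁻¹C ∈ Mod⁺(P) for every u ∈ W(E).

We now check closed instances of the rules, using Lemma 2.

**Elementary rules.** Monotonicity of prefixing and + follows from (1), (i) and (ii). The schemes S and Abs follow from Mod⁺(x+y) = Mod⁺(x) ∩ Mod⁺(y), and T3 from Mod⁺(τ.x) = Mod(x). In T1 and T2 the left side has one additional clause, with language L(x) ∪ L(y). It follows from the clause with the same word and language L(x).

The schemes Fix, U1 and U2 are valid for observation congruence; U2 combines the laws R4 and R5 of [M89]. Observation congruent terms have the same traces and the same proper clauses.

**Recursion.** Let R = μX.E. We claim:

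> If E[P/X] ⊑ᶜ P and L(P) = L(R), then R ⊑ᶜ P.  (2)

By (O1) and (O2), every nonempty path from R has the form R =u₁u₂⇒ E′[R/X], where u₁ ∈ W(E)\* and E =u₂⇒ E′ is a nonempty path. Likewise L(R) = W(E)\*L(E).

Let C ∈ Mod⁺(P). Since Mod⁺(P) ⊆ Mod⁺(E[P/X]), repeated use of (ii) gives u₁⁻¹C ∈ Mod⁺(E[P/X]). By (i), this set satisfies (u₂, L(E′[P/X])). By (1), L(E′[P/X]) = L(E′[R/X]). Thus C satisfies the clause of the given path, which proves (2).

For Ind, guardedness gives ε ∉ W(E). The equation L(P) = L(E) ∪ W(E)L(P) then forces L(P) = W(E)\*L(E) by Arden's lemma, so (2) applies.

For monotonicity of μX, suppose E ⊑ᶜ F. Substituting 0, and then c.0 with c fresh, gives L(E) = L(F) and W(E) = W(F). So P = μX.F has the same traces as R. Moreover E[P/X] ⊑ᶜ F[P/X] ⊑ᶜ P, so (2) applies.

**Lin.** The traces agree by (1). Apply (i) and (ii) to the context τ.E. On each side of Lin, the conditions (ii) together say that

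u⁻¹C ∈ Mod(x) ∩ Mod(y) for all u ∈ W(E).

Assume this, and let P be any of τ.x, τ.y and τ.x + τ.y. For u ∈ W(E), the clauses (ε, L(x)) and (ε, L(y)) show that uL(P) ⊆ C iff uA\* ⊆ C.

If E =u⇒ E′, then uW(E′) ⊆ W(E). By (1), the premise uL(E′[P/X]) ⊆ C is therefore equivalent to

uL(E′) ∪ uW(E′)A\* ⊆ C.

This does not depend on which P was chosen. So the conditions (i) also agree, and the system is sound.

## 5. Completeness

In this section, = and ≤ between terms mean derivability. We say that y *absorbs* x if x + y = y. We write

> x ◁ y if τ.y absorbs τ.x.

Sections 5.1 and 5.2 develop the tools. Section 5.3 reduces a proof of Q ◁ P to finding a witness for each state of Q. Section 5.4 finds the witnesses by building a model of the clauses of P out of derivability.

### 5.1 Derived laws

**Lemma 3.**

- (a) α.Σᵢ τ.xᵢ = Σᵢ α.xᵢ for every finite nonempty family.
- (b) τ.x absorbs x.
- (c) ◁ is a preorder, and x ≤ y implies x ◁ y.
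- (d) If xᵢ ◁ yᵢ for closed terms xᵢ, yᵢ, then E[τ.x₁/X₁, …, τ.xₙ/Xₙ] ◁ E[τ.y₁/X₁, …, τ.yₙ/Xₙ].

*Proof.* Part (a) follows from T1 by induction, (b) from T3 and Abs, and (c) from S, monotonicity and Abs. For (d), change one variable at a time. If τ.y = τ.x + τ.y, then Lin gives τ.E[τ.y/X] = τ.E[τ.x/X] + τ.E[τ.y/X]. ∎

Guarded terms are closed under transitions and under substitution of guarded terms. They have no infinite τ-paths, because a τ-step lowers the maximal nesting depth of those τ-prefixes that lie under no visible prefix.

**Lemma 4** (after [M89]).

- (a) If E is guarded, then E = Σ{α.E′ : E –α→ E′} + Σ{X : E ▷ X}.
- (b) Every term is provably equal to a guarded term with no new free variables.

*Proof.* Part (a) is a structural induction, using Fix and (O2) for recursion.

Call a term *flat* if it is a sum of variables and of terms a.G, with a visible and G guarded. By (a), T2 and induction on the length of τ-paths, every guarded term equals a term F₀ + τ.F₁ + … + τ.Fₖ with all Fᵢ flat.

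For (b), use structural induction. The only nontrivial case is μX.E, where we may assume that E has the form just described. By U1, remove X from the summands of F₀. Suppose X is a summand of another Fᵢ, say F₁ = X + F′ with X not a summand of F′. Then U2 changes the body to

τ.(F′ + F₀ + τ.F₂ + … + τ.Fₖ).

If k = 1, then X is now guarded. Otherwise remove the outer τ by T2 and repeat with k − 1. ∎

### 5.2 Induction without unique solutions

A *system* is a finite family of equations Xᵢ = Eᵢ, where the Eᵢ are guarded terms and the relation "Xⱼ is not guarded in Eᵢ" has no cycle. Its other free variables are *parameters*. The next lemma is Bekić's elimination method [Be].

**Lemma 5.** Every system has a *canonical solution*: guarded terms Yᵢ, with only parameters free, such that the following hold after any substitution of closed terms for the parameters.

- (a) Yᵢ = Eᵢ[Y/X], and these two terms have the same transitions.
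- (b) If closed terms Fᵢ satisfy Eᵢ[F/X] ≤ Fᵢ for all i, then Yᵢ ≤ Fᵢ for all i.

*Proof.* Use induction on the number n of equations. Put G = μXₙ.Eₙ. The equations Xᵢ = Eᵢ[G/Xₙ], for i < n, form a system, since each new unguarded dependency is a path of old ones. Let Y₁, …, Yₙ₋₁ be its canonical solution, and let Yₙ be G[Y₁, …, Yₙ₋₁]. Part (a) follows from the induction hypothesis and unfolding of Yₙ.

For (b), Ind gives G[F₁, …, Fₙ₋₁] ≤ Fₙ. By monotonicity, F₁, …, Fₙ₋₁ satisfy the inequations of the smaller system. Hence Yᵢ ≤ Fᵢ for i < n, and Yₙ ≤ G[F₁, …, Fₙ₋₁] ≤ Fₙ. ∎

We need an induction principle whose invariant may depend on the state of a finite automaton reading the trace. Its proof adapts the transition-monoid argument used by Boffa [Bo] and Ésik [É] for least fixed points.

**Lemma 6 (induction with memory).** Let R be closed and guarded. Let A\* act on the right on a finite set M, put m·τ = m, and fix m₀ ∈ M. Let G = {(r, m₀·u) : R =u⇒ r}. Suppose closed terms f(r,m) satisfy

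Σ{α.f(r′, m·α) : r –α→ r′} ≤ f(r,m) for all (r,m) ∈ G.  (3)

Then R ≤ f(R, m₀).

*Proof. Step 1: M is a singleton.* We omit m. Call a closed term t *admissible* if all its immediate successors lie in Der(R). For such t put

g(t) = Σ{α.f(t′) : t –α→ t′}.

Every r ∈ Der(R) is admissible, and g(r) ≤ f(r).

We claim that if E is guarded, σ substitutes admissible terms for its free variables, and Eσ is admissible, then

E(g∘σ) ≤ g(Eσ).

The proof is by induction on E. The cases 0, variable and sum are immediate.

For α.F we have Fσ ∈ Der(R). So α.F(g∘σ) ≤ α.g(Fσ) ≤ α.f(Fσ), and the last term is g(α.Fσ).

For μX.F, let t be (μX.F)σ, and extend σ to σ′ by X ↦ t. The terms Fσ′ and t have the same transitions. The induction hypothesis therefore gives F(g∘σ)[g(t)/X] ≤ g(t), and Ind gives (μX.F)(g∘σ) ≤ g(t).

Taking E to be R gives R ≤ g(R) ≤ f(R).

*Step 2: general M.* First extend f so that (3) holds on all of Der(R) × M. To do so, use Lemma 5(a) to solve the equations corresponding to (3) for the pairs outside G, with the given values of f substituted for parameters.

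Let N be the finite monoid of transformations of M induced by words. Let Y(r,n), for r ∈ Der(R) and n ∈ N, be the canonical solution of

X(r,n) = Σ{α.X(r′, n·α) : r –α→ r′}.

For each k ∈ N, the family Y(r,kn) satisfies the same equations. So Lemma 5(b) gives Y(r,1) ≤ Y(r,k). It follows that

Σ α.Y(r′,1) ≤ Σ α.Y(r′, 1·α) = Y(r,1),

and Step 1 gives R ≤ Y(R,1). Finally, the family f(r, m₀·n) satisfies the inequations of this system by (3). Hence Y(R,1) ≤ f(R,m₀). ∎

**Lemma 7.** If P and Q are closed and L(P) ⊆ L(Q), then Q ≤ Q + P.

*Proof.* By Lemma 4 and soundness we may assume both terms are guarded. Apply Lemma 5 to a finite deterministic automaton for L(Q). This gives a closed guarded term D with L(D) = L(Q) whose transition system is deterministic and τ-free.

We show that D ≤ R for every closed guarded R with L(R) = L(D). For S ⊆ Der(R), let S∗a consist of the states reached from S by τ-steps followed by one a-step. By Lemma 4(a), T3 and induction on the length of τ-paths,

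Σ{a.r′ : a ∈ A, r′ ∈ {r}∗a} ≤ r.  (4)

Apply Lemma 6 to D, with the subsets of Der(R) as memory, initial memory {R}, and f(d,S) = ΣS, the sum of the members of S. For a reachable pair (d,S) we have L(d) = ⋃{L(r) : r ∈ S}. So d has an a-transition iff S∗a ≠ ∅. Summing over these a and using T3, Lemma 3(a) and (4), we get

Σₐ a.Σ(S∗a) ≤ Σₐ Σ{a.r′ : r′ ∈ S∗a} ≤ ΣS.

This is (3), so D ≤ R.

In particular D ≤ Q and D ≤ Q + P. By Abs, Q = Q + D ≤ Q + P. ∎

### 5.3 From local witnesses to a derivation

Fix a closed guarded term P. For S ⊆ Der(P), let S·u = {p′ : p =u⇒ p′ for some p ∈ S}, and write P·u for {P}·u. A *position* is a nonempty S with S·ε = S. Words act on the finite set consisting of the positions and ∅, and we put S·τ = S. For nonempty S, define

⟨S⟩ = Σ{τ.p : p ∈ S}.

Then τ.⟨S⟩ = ⟨S⟩, and p ◁ ⟨S⟩ for every p ∈ S.

By Lemmas 3(b) and 4(a), τ.p absorbs α.p′ whenever p –α→ p′. Taking α = τ gives ⟨S⟩ = ⟨S·ε⟩. So if S is a position and S·a ≠ ∅, Lemma 3(a) gives

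a.⟨S·a⟩ = Σ{a.p′ : p ∈ S, p –a→ p′}.  (5)

Consequently, for every position S,

⟨S⟩ absorbs α.⟨S·α⟩ whenever S·α ≠ ∅.  (6)

Say that a language K is *realised at* a position S if some closed term w, a *witness*, satisfies w ◁ ⟨S⟩ and L(w) ⊆ K.

**Lemma 8.** Let R be closed and guarded, and let S₀ be a position. Suppose that whenever R =u⇒ r, the set S₀·u is nonempty and L(r) is realised at it. Then R ◁ ⟨S₀⟩.

*Proof.* Let G = {(r, S₀·u) : R =u⇒ r}, and choose a witness w(r,S) for each pair in G. Consider the system indexed by G,

X(r,S) = Z(r,S) + Σ{α.X(r′, S·α) : r –α→ r′},

with parameters Z(r,S). We use two instances of its canonical solution:

- Y⁺ substitutes τ.⟨S⟩ for each Z(r,S);
- Y⁻ substitutes τ.w(r,S) for each Z(r,S).

By (6), the terms ⟨S⟩ satisfy the first instance of the system. So Y⁺(r,S) ≤ ⟨S⟩ by Lemma 5(b). Also Y⁻(r,S) ◁ Y⁺(r,S) by Lemma 3(d).

By Lemma 5(a), the traces of Y⁻(r,S) are the words uz with r =u⇒ r′ and z ∈ L(w(r′, S·u)). Since ε ∈ L(w(r′, S·u)) ⊆ L(r′), these are exactly the traces of r. Hence

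V = Σ{α.Y⁻(r′, S·α) : r –α→ r′}

also has trace set L(r), which contains L(w(r,S)). Lemma 7 gives

V ≤ V + τ.w(r,S) = Y⁻(r,S).

This is hypothesis (3) of Lemma 6. Therefore

R ≤ Y⁻(R,S₀) ◁ Y⁺(R,S₀) ≤ ⟨S₀⟩,

and Lemma 3(c) finishes the proof. ∎

### 5.4 Existence of witnesses

**Lemma 9.** Let Q be a closed regular term with Q ⊑ P. If Q =v⇒ q, then P·v is nonempty and L(q) is realised at P·v.

*Proof.* Put K = L(q). For u ∈ K, the set P·vu is nonempty because L(Q) ⊆ L(P). Call a word u *good* if u ∈ K and u⁻¹K is realised at P·vu. We must show that ε is good. Define

C = vK ∪ {vuz : u is good, z ∈ A\*}.

It suffices to prove C ∈ Mod(P). Indeed, then C ∈ Mod(Q) by Proposition 1, and vK ⊆ C gives vA\* ⊆ C. Take an action c not occurring in Q. As vc ∈ C and c ∉ K, the word ε must be good.

So consider a clause of P whose premise holds in C. It has the form (vu, L(p)), where p ∈ P·vu and

> for every z ∈ L(p), the word uz lies in K or has a good prefix.  (7)

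We need to show that u has a good prefix. Suppose it has none. Then u ∈ K by (7). We will construct a witness showing that u itself is good, a contradiction.

*A finite graph.* Its nodes are triples (p′, J, S), where J is a left quotient of the regular language K and S is a position containing p′. The initial node is g₀ = (p, u⁻¹K, P·vu). A node is a *leaf* if J is realised at S. Leaves have no outgoing edges. Any other node has an edge

(p′, J, S) –α→ (p″, α⁻¹J, S·α)

for every transition p′ –α→ p″, where τ⁻¹J means J. Keep only the nodes reachable from g₀. There are no τ-cycles, because P is guarded.

If a path from g₀ has trace z, then uz ∈ K. Otherwise, by (7), uz has a good prefix. This prefix lies in K and is not a prefix of u, so it is uz′ for a proper prefix z′ of z. But then the path meets a leaf before its end, which is impossible.

*Two terms.* Form the system with an equation X(g) = Z(g) for each leaf g, and X(g) = Σ{α.X(g′) : g –α→ g′} for each other node. For a leaf g = (p′, J, S), choose a witness w(g) for J at S. Let Y⁺ and Y⁻ be the instances of the canonical solution that substitute τ.⟨S⟩ and τ.w(g), respectively, for Z(g). By Lemma 3(d),

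Y⁻(g₀) ◁ Y⁺(g₀).  (8)

A trace of Y⁻(g₀) is the trace z of a path from g₀, possibly followed, if the path ends in a leaf g, by a word of L(w(g)) ⊆ (uz)⁻¹K. Hence

L(Y⁻(g₀)) ⊆ u⁻¹K.  (9)

For each node g = (p′, J, S) we have L(p′) ⊆ L(Y⁺(g)). To see this, follow a path of p′ in the graph. If it meets a leaf, the current state of the path belongs to the position S′ of that leaf, so the path can be continued from ⟨S′⟩.

Now suppose Y⁺(g₀) =z⇒ r, and put S = P·vuz. There are three possibilities:

- r is Y⁺(g) for a node g with position S;
- r is ⟨S⟩;
- r belongs to S.

In each case some p′ ∈ S has L(p′) ⊆ L(r). Since p′ ◁ ⟨S⟩, the language L(r) is realised at S. Lemma 8 gives Y⁺(g₀) ◁ ⟨P·vu⟩.

Together with (8) and (9), this makes Y⁻(g₀) a witness for u⁻¹K at P·vu. So u is good, which is the required contradiction. ∎

### 5.5 Proof of Theorem A

**The preorder.** Let P and Q be closed with Q ⊑ P. By Lemma 4 and soundness, we may assume they are guarded. Lemmas 8 and 9 give

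q ◁ ⟨P·v⟩ whenever Q =v⇒ q.  (10)

Since ⟨P·ε⟩ = τ.P, we obtain τ.Q + τ.P = τ.P. Conversely, this equation implies Q ⊑ P by soundness. The statement about ≈ follows.

**The precongruence on closed terms.** Suppose also that Q ⊑ᶜ P. Lemma 7 gives Q ≤ Q + P, so it remains to derive Q + P ≤ P.

If P is unstable, then P = τ.P by Lemma 4(a) and T2. Hence Q + P ≤ τ.Q + τ.P = P.

If P is stable, so is Q. For each transition Q –a→ q, (10) and Lemma 3(a) give

a.q + a.⟨P·a⟩ = a.(τ.q + τ.⟨P·a⟩) = a.⟨P·a⟩.

By (5) with S = {P}, the term P absorbs a.⟨P·a⟩, and therefore absorbs a.q. Lemma 4(a) now gives Q + P = P.

**Open terms.** We use Groote's method of inverted substitutions [G]. Suppose E ⊑ᶜ F, with free variables X₁, …, Xₙ. Substitute cᵢ.0 for Xᵢ, where the cᵢ are distinct fresh actions, and take a derivation of the resulting closed inequation. Choose variables Zᵢ not occurring in it. Throughout the derivation, replace each outermost subterm of the form cᵢ.G by Zᵢ.

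This replacement commutes with the substitutions in the schemes and preserves the side condition of Ind. An instance of T1 with α = cᵢ becomes Zᵢ = Zᵢ + Zᵢ. The conclusion of monotonicity for the prefix cᵢ becomes Zᵢ ≤ Zᵢ. Every other step remains an instance of the same rule. We obtain a derivation of E[Z/X] ≤ F[Z/X], and substituting back gives E ≤ F. ∎

## 6. Lower bounds

Theorems B, C and D rest on one lemma. Let B be a finite set of input actions, let c ∉ B be another, and put U = μX.Σ{x.X : x ∈ B}. For a process P with L(P) ⊆ B\*{ε,c}, put

P′ = τ.P + τ.U.

A test distinguishes P from P′ exactly when P passes it and U fails it.

Call a nonempty set H ⊆ B\* *safe for P* if, whenever u ∈ H and P =u⇒ p, there is w ∈ B\* such that wc ∈ L(p) and uw′ ∈ H for all prefixes w′ of w.

**Lemma 10.**

- (a) If T distinguishes P from P′, then some safe set can be enumerated from any enumeration of the transitions of T.
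- (b) If H is safe, then some infinite CCS term computable from H distinguishes P from P′.

*Proof.* (a) Since U fails, T =v̄⇒ t₀ for some v ∈ B\* and some t₀ that cannot reach ♥ along any w̄ with w ∈ B\*. Put

H = {vw : w ∈ B\* and t₀ =w̄⇒ t for some t}.

Let u = vw ∈ H, with t as in this definition, and let P =u⇒ p. Since P passes, p | t can succeed along some trace of p. That trace is not in B\*, so it has the form zc. For every prefix z′ of z we then have uz′ ∈ H. Thus H is safe.

(b) For u ∈ B\* define

- T(u) = c̄.♥.0 + Σ{x̄.T(ux) : ux ∈ H}, if u ∈ H;
- T(u) = ♥.0 + Σ{x̄.T(ux) : x ∈ B}, if u ∉ H.

A state reachable from P | T(ε) either enables ♥ or is p | T(u) with u ∈ H and P =u⇒ p. In the second case safety provides a path to success. So P passes T(ε).

The process U can lead the test to T(u) for a shortest u ∈ H. From there the test stays in H, and success requires c. So U fails. ∎

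### 6.1 Proof of Theorem B

Membership in EXPTIME is proved in [RV]. For hardness we use the equality of EXPTIME and alternating polynomial space [CKS].

Fix an alternating machine and an input on which it uses n cells and all computations halt. Control states are existential, universal, accepting or rejecting. We may assume that a configuration has a move exactly when its state is of one of the first two kinds.

Let B consist of a restart letter ρ and the pairs (i,δ), where i is a cell and δ a machine transition. The letter (i,δ) is *legal* if the head is at i and δ applies. The letter ρ is legal in accepting configurations and leads to the initial configuration. A word is legal if its letters are successively legal from the initial configuration.

Each configuration has *demands*, which are subsets of B. A universal configuration has the demand {x} for each legal letter x. Any other configuration has one demand, the set of all its legal letters. Demands depend only on the control state, the head position and the scanned symbol.

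The process P has states (j,q,i,s), recording that the control state is q, the head is at i, and cell j holds s. Its initial state has τ-transitions to the n tuples describing the initial configuration. Each tuple has the following transitions.

- It has a c-transition to 0.
- It has one x-transition for each x ∈ B. This leads to U if the recorded information shows x to be illegal, and to the updated tuple otherwise.
- If i = j, it has a τ-transition to Σ{x.c.0 : x ∈ Γ} for each demand Γ.

This transition system is computable in polynomial time.

The first illegal letter of a word is detected by the tuple tracking the scanned cell. So every illegal word leads P to U and belongs to no safe set. After a legal word, every reachable state has the trace c, except for the states representing the current demands. Therefore a nonempty H is safe iff its words are legal and, for each u ∈ H and each demand Γ after u, some x ∈ Γ has ux ∈ H.

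If the machine accepts, the legal words that follow a winning strategy and restart on acceptance form a safe set.

Conversely, let H be safe. By induction on the maximal remaining computation length, every configuration reached by a word of H is winning. Any word of H extends within H to an accepting configuration, and then by ρ to the initial one. So the machine accepts.

By Lemma 10, the machine rejects iff U ⊑ P, and iff P ≈ P′. Since EXPTIME is closed under complement, both problems are EXPTIME-hard. ∎

### 6.2 Recurrence

Let Λ ⊆ B\* be nonempty and prefix-closed, and let B₀ ⊆ B be a set of *marked* letters. Call an infinite word *recurrent* if all its prefixes lie in Λ and it has infinitely many marked letters.

A *monitor* for Λ is a process M with L(M) ⊆ B\*{ε,c} such that:

- if u ∈ Λ and M =u⇒ m, then c ∈ L(m);
- if u ∈ B\* ∖ Λ, then M =u⇒ U.

Given a monitor, put

N = μX.(Σ{x.X : x ∈ B} + Σ{x.c.0 : x ∈ B₀}),  P = τ.M + τ.N.

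Say that an oracle *computes* a test if the transitions of the test are recursively enumerable in it. Every recursive CCS test is computable in this sense.

**Lemma 11.** An oracle computes a test distinguishing this P from P′ iff it computes a recurrent word.

*Proof.* The prefixes of a recurrent word form a safe set. For the state N, take w to run up to the next marked letter. For every other state, take w = ε.

Conversely, let H be safe. Then H ⊆ Λ, because U cannot perform c. Since P =u⇒ N for all u ∈ B\*, every word of H has a proper extension in H ending in a marked letter. Searching an enumeration of H for successive such extensions computes a recurrent word. Now apply Lemma 10. ∎

### 6.3 Proof of Theorem C

We use the classical encoding of branches as recurrent computations (cf. [HPS]). Given 𝒯, construct a nondeterministic counter machine that works in rounds. In round k it guesses a number nₖ and decides whether (n₁, …, nₖ) ∈ 𝒯. If not, it halts. If so, it executes a marked instruction and starts the next round.

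By Minsky's simulation [Mi], two counters suffice. A run with infinitely many marked instructions computes a branch of 𝒯, and a branch computes such a run.

Let B be the set of instructions. Each consists of a source state, a target state, and an increment, decrement or zero test of one counter. Let Λ be the set of executable instruction sequences.

For i = 1, 2, let Mᵢ track only the control state and counter i. Each of its tracking states has a c-transition to 0. On a letter x ∈ B it moves to U in any of these cases:

- x has the wrong source state;
- x decrements counter i when it is zero;
- x asserts that counter i is zero when it is positive.

Otherwise it updates its state. Then M = τ.M₁ + τ.M₂ is a monitor for Λ. The resulting P and P′ are one-counter processes, since a run enters at most one Mᵢ. By Lemma 11 they have the required oracle property.

To express them in recursive CCS, use the standard counter (see [T]):

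Zero = zero.Zero + inc.νd.(Cell(d) | d.Zero),

Cell(d) = dec.d̄.0 + inc.νe.(Cell(e) | e.Cell(d)).

Put the finite control in parallel with Zero, with the channels zero, inc and dec private. After reading a letter, the control consults and updates the counter. These internal steps have a determined outcome, so the result is weakly bisimilar to the one-counter process. By Proposition 1 it passes the same tests. In the syntax of [H13], which has no τ-prefix, write τ.P + τ.Q as νd.(d̄.0 | (d.P + d.Q)) with d fresh.

We now use two theorems of Kleene [R, Chapter 16]. Well-foundedness of decidable trees is Π¹₁-complete, and some decidable tree has an infinite branch but no hyperarithmetical one.

Since P ≈ P′ iff 𝒯 is well-founded, the first theorem gives Π¹₁-hardness. Membership in Π¹₁ holds because ≈ quantifies universally over tests and passing a given test is arithmetical in it. The second theorem gives statement 2. By Lemma 10(b), the distinguishing test can be taken to be an infinite CCS term, as in Hirschowitz's question. ∎

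### 6.4 Proof of Theorem D

Infinite CCS terms, viewed as labelled trees, form a Polish space. For a nonempty tree 𝒯 ⊆ ℕ\*, take B = {a,b}, B₀ = {b} and

Λ = {a^{n₁} b … a^{nₖ} b a^m : (n₁, …, nₖ) ∈ 𝒯, m ≥ 0}.

Put M(u) = c.0 + a.M(ua) + b.M(ub) for u ∈ Λ, and M(u) = U otherwise. Then M(ε) is a monitor for Λ.

The resulting pair (P, P′) of infinite terms depends continuously on 𝒯. By Lemma 11, P ≈ P′ iff 𝒯 is well-founded. The set of well-founded trees is not analytic [K, §27.A], so ≈ is not analytic.

Borel preimages of analytic sets are analytic, which gives the statement about ⟦·⟧. It applies to isomorphism and bisimilarity of countable structures, since these relations are analytic. It also applies to equality in a countably based domain, since such a domain has a Borel injection into 2^ℕ.

Finally, passing a fixed test is a Borel property. Agreement on a countable family of tests is therefore a Borel relation, and so differs from ≈. ∎
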